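# Sharp Rosenthal and Bernstein inequalities for additive functionals of geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Rosenthal and Bernstein inequalities for Markov chains that converge geometrically in weighted total variation or in a weighted Wasserstein semi-metric. The leading terms are exactly those of the Gaussian law with the same variance, and examples show that the remainders have the optimal order. The functions may be unbounded and time-dependent, the initial law is arbitrary, and no lower bound on the variance is assumed.

**Keywords:** concentration inequalities, Markov chains, cumulants, Gaussian coupling.

## 1 Introduction

Our aim is to find the correct form, for geometrically ergodic Markov chains, of two classical estimates. Let $S_n$ be a sum of independent centered variables $Y_t$, with $\operatorname{Var}S_n=v$. If $|Y_t|\le1$, Bernstein's inequality gives
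$$\mathrm P(|S_n|\ge\sqrt{2v\eta}+\eta)\le2e^{-\eta}.$$
If the $Y_t$ have $p\ge2$ moments, Sakhanenko's theorem [16] gives
$$\mathbf W_p(S_n,\sqrt v\,Z)\le Cp\Big(\sum_t\mathrm E|Y_t|^p\Big)^{1/p},$$
where $Z$ is standard normal. This contains Rosenthal's inequality with the exact Gaussian leading term.

Durmus, Moulines, Naumov and Samsonov [3] obtained Markov chain analogues by the cumulant method, for chains with a Lyapunov function $V$ and relaxation time $\tau$. Their Rosenthal inequality concerns even $p$, and its remainder grows at least like $p^3$. For functions bounded by $(\log V)^\gamma$, their Bernstein inequality has remainder of order $\tau(1+n\tau/v)\,\eta^{3+\gamma}$. Later work [4] gave a Rosenthal remainder of order $p^2\log p\,(n^{1/4}\tau^{3/4}+n^{1/p}\tau)$, at the price of a larger leading constant.

We keep the exact leading terms and reduce the remainders, respectively, to
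$$\tau p^2\big((n/\tau)^{1/p}-1\big)\qquad\text{and}\qquad\tau\big(\eta\log^{1+\gamma}(n\tau/v)+\eta^{1+\gamma}\big),$$
up to the conventions of Section 2. The first bound holds for all real $p\ge2$, and in the distance $\mathbf W_p$. Neither can be improved beyond a constant factor.

The proofs also use cumulants, with two changes. We group the sum into blocks that are almost martingale differences, so that every cumulant is proportional to the true variance. We also extract decay from all gaps between time indices, rather than from the largest gap only.

Section 2 states the results and compares them with earlier work. Section 3 gives applications. Sections 4 and 5 contain the proofs.

**Notations.** $Q$ is a Markov kernel on a Polish space $\mathsf X$, with invariant probability $\pi$. The chain $(X_t)$ started from $\xi$ has law $\mathrm P_\xi$, filtration $(\mathcal F_t)$ and $L^p$ norm $\|\cdot\|_{\xi,p}$. We write $\Gamma_k$ for the $k$-th cumulant, and $\mathbf W_p(Y,Y')$ for the infimum of $\|Y-Y'\|_p$ over couplings. Constants $C$ may change from line to line. They are absolute, except that under condition $(\mathrm L_\gamma)$ below they may depend on $\gamma$. We do not track their numerical values.

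## 2 Main results

### 2.1 Geometrically ergodic Markov chains

Let $V:\mathsf X\to[1,\infty)$ be measurable. Put $W=1+\log V$ and $\bar V(x,x')=V(x)+V(x')$.

**H1.** There is $\tau\ge1$ such that $Q^tV\le e^{-t/\tau}V+2$ for all $t\in\mathbb N$.

**H2.** There are $A\ge e$ and a measurable function $d$ with $0\le d\le A\bar V$ such that any two laws $\mathrm P_\xi,\mathrm P_{\xi'}$ have a coupling $(X_t,X'_t)_{t\ge0}$ with
$$\mathrm E\,d(X_t,X_t')\le Ae^{-t/\tau}(\xi\otimes\xi')(d),\qquad t\in\mathbb N.$$

H1 implies $\pi(V)\le2$ and $Q^tV\le3V$.

These assumptions cover both settings of [3] on Polish spaces. Suppose that $QV_0\le\lambda_0V_0+b$, as in their A1. Set $b_*=e\vee b/(1-\lambda_0)$ and $V=1\vee(V_0/b_*)$. Then H1 holds whenever $e^{-1/\tau}\ge\lambda_0$.

* *Small set condition* (their A2). Here $\|\xi Q^t-\pi\|_{V_0}\le c\{\xi(V_0)+\pi(V_0)\}\rho^t$. Take $d=\bar V\,1_{\{x\ne x'\}}$. Goldstein's coupling [7] makes every pair $(X_t,X'_t)$ a maximal coupling, so $\mathrm E\,d(X_t,X'_t)=\|\xi Q^t-\xi'Q^t\|_V$. Hence H2 holds with $A=2cb_*$ if $e^{-1/\tau}\ge\rho$.
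* *Wasserstein contraction* (their A3 and C1, with cost $\mathsf c$). Take $d^2=\mathsf c(x,x')\{V_0(x)+V_0(x')\}/2$. By [3, Proposition 1], and Cauchy–Schwarz for $t<m$, their coupling kernel satisfies $\mathrm K^td\le\kappa_{\mathrm K}^{m/2}c_{\mathrm K}\varrho^td$. Hence H2 holds with $A=b_*\vee\kappa_{\mathrm K}^{m/2}c_{\mathrm K}$ if $e^{-1/\tau}\ge\varrho$.

Throughout, $g_0,\dots,g_{n-1}$ are measurable functions with $|g_t(x)-g_t(x')|\le d(x,x')$. They satisfy one of the growth conditions
$$(\mathrm P_p)\quad|g_t|\le V^{1/p},\qquad\qquad(\mathrm L_\gamma)\quad|g_t|\le W^\gamma,$$
where $p\ge2$ and $\gamma\ge0$. After normalization, this includes all the function classes of [3]. In the small set case the Lipschitz condition follows from the growth condition, up to a constant. We set
$$\bar g_t=g_t-\pi(g_t),\qquad S_n=\sum_{t=0}^{n-1}\bar g_t(X_t),\qquad v=\operatorname{Var}_\pi(S_n).$$

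### 2.2 Moment and probability inequalities

**Theorem 1.** *Assume H1, H2 and $(\mathrm P_p)$ for a real $p\ge2$. Let $\xi(V)<\infty$ and $N=A+\xi(V)+n/\tau$. Then, under $\mathrm P_\xi$,*
$$\Big|\,\|S_n\|_{\xi,p}-\sqrt v\,\|Z\|_p\Big|\le\mathbf W_p(S_n,\sqrt v\,Z)\le C\tau p^2\,(N^{1/p}-1).$$

*Proof.* See Section 4.6.

The remainder is of order $\tau p^2N^{1/p}$ for $p\le\log N$, and of order $\tau p\log N$ for larger $p$.

**Theorem 2.** *Assume H1, H2 and $(\mathrm L_\gamma)$. Let $\xi(V)<\infty$ and put*
$$\ell=\log\Big(A+\frac{n\tau}{v\vee\tau^2}\Big),\qquad\mathcal R(\eta)=\tau\Big\{\eta\,\ell^{1+\gamma}+\big(\eta+\log\xi(V)\big)^{1+\gamma}\Big\}.$$
*Then, for every even $p\ge2$ and every $\eta>0$,*
$$\|S_n\|_{\xi,p}\le\sqrt v\,\|Z\|_p+C\mathcal R(p),\qquad\mathrm P_\xi\big(|S_n|\ge\sqrt{2v\eta}+C\mathcal R(\eta)\big)\le2e^{-\eta}.$$

*Proof.* See Section 4.5.

We always have $\ell\le\log(A+n/\tau)$, and $\ell$ stays bounded when $v$ grows linearly in $n$.

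**Remark 1.** With $\mathsf J=C\tau\ell^{1+\gamma}$, Theorem 2 gives
$$\mathrm P_\pi(|S_n|\ge t)\le2\exp\Big\{-\frac{t^2/2}{v+\mathsf J^{1/(1+\gamma)}t^{2-1/(1+\gamma)}}\Big\}.$$
Indeed, if $-\eta$ denotes the exponent, then $\sqrt{2v\eta}+\mathsf J\eta^{1+\gamma}\le t$. This is the form of [3, Theorems 5 and 11]. Their $3+\gamma$ becomes $1+\gamma$, and their factor $n\tau/v$ becomes a power of its logarithm.

Theorem 2 rests on the following cumulant bounds.

**Theorem 3.** *Assume H1 and H2. Let $u\ge v\vee\tau^2$ and $\ell=\log(A+n\tau/u)$. Under $\mathrm P_\pi$:*

*(i) if $(\mathrm L_\gamma)$ holds, then $|\Gamma_k(S_n)|\le k!\,u\,\{C\tau(\ell^{1+\gamma}+k^\gamma)\}^{k-2}$ for all $k\ge3$;*

*(ii) if $(\mathrm P_p)$ holds, then $|\Gamma_k(S_n)|\le k!\,u\,\{Cp\tau e^{\ell/(p-2)}\}^{k-2}$ for $3\le k\le p$.*

*Proof.* See Section 4.4.

**Remark 2.** By (4) below, $v\le CAn\tau$. For $n\ge\tau$, take $u=CAn\tau$, and take $p=k$ in (ii). The two bounds become $C_A^k(k!)^{1+\gamma}n\tau^{k-1}$ and $C_A^k(k!)^2n\tau^{k-1}$, where $C_A$ also depends on $A$. The corresponding powers in [3] are $(k!)^{3+\gamma}$ and $(k!)^3$. The moment–cumulant formula therefore also returns the expansions of [3, Theorems 1, 3, 7 and 9], with smaller factorial powers.

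**Remark 3.** Suppose $g_t=g$, and let $\sigma^2$ be the asymptotic variance. By (4), the solution of the Poisson equation has $L^2(\pi)$ norm at most $C\tau\log A$. Hence $|\sqrt v-\sigma\sqrt n|\le C\tau\log A$, and $n\sigma^2$ may replace $v$ in the leading terms of Theorems 1 and 2.

The remainders cannot be reduced, even if the leading term is multiplied by an arbitrary constant.

**Proposition 1.** *Fix $\kappa\ge1$ and $\gamma\ge0$. There are $c,C_0>0$, depending only on $(\kappa,\gamma)$, with the following property. For every integer $\tau\ge1$, each statement below holds for some $n$, some stationary finite chain satisfying H1 and H2 with $A=e$, and some $g_t=g$. Here $\ell$ is as in Theorem 2, and the constants in $\asymp$ depend only on $(\kappa,\gamma)$.*

*(i) Given $\eta\ge C_0$ and an integer $h\ge C_0$: $(\mathrm L_\gamma)$ holds, $\ell\asymp h$, and*
$$\mathrm P_\pi\big(S_n\ge\kappa\sqrt{v\eta}+c\tau\eta\ell^{1+\gamma}\big)>2e^{-\eta}.$$

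*(ii) Given $\eta\ge C_0$, if $\gamma>0$: $(\mathrm L_\gamma)$ holds and*
$$\mathrm P_\pi\big(S_n\ge\kappa\sqrt{v\eta}+\kappa\tau\eta\ell^{1+\gamma}+c\tau\eta^{1+\gamma}\big)>2e^{-\eta}.$$

*(iii) Given $p\ge C_0$ and an integer $h\ge C_0\vee\log p$: $(\mathrm P_p)$ holds, $N\asymp pe^{2h}$, and*
$$\|S_n\|_{\pi,p}\ge\kappa\sqrt{pv}+c\tau p^2(N^{1/p}-1).$$

*Proof.* See Section 4.7.

### 2.3 Related works

The closest results are [3] and [4]. Under Wasserstein contraction, both require growth at most $V^{1/(2p)}$. In [4] this is also required for $V$-ergodic chains, and the authors expect $V^{1/p}$ to suffice. Theorem 1 confirms this. It also removes their term $n^{1/4}$ and their factor $\log p$.

Peng, Xin and Zhang [15] prove $\|S_n\|_p\le C\sigma\sqrt{pn}+Cp\tau$ for bounded functions of uniformly ergodic chains, and also treat $V$-ergodic chains. Their results are maximal and matrix-valued, which ours are not, but their leading constant is not the Gaussian one. Proposition 1(i) shows that the factor $\ell$, absent from their uniformly ergodic bound, is needed in our setting. Rosenthal inequalities for general stationary sequences, with unspecified dependence on $p$, are given in [12].

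Regeneration yields the tail exponent $1/(1+\gamma)$ for strongly aperiodic chains [2]. It also yields a Bernstein inequality for bounded functions without strong aperiodicity [11]. These bounds need a small set, contain a power of $\log n$, and do not have the exact Gaussian constant. Under mixing conditions, Weibull tails with a variance proxy appear in [13]. Adamczak [1] showed that a logarithm cannot be avoided in general, and our examples are in the spirit of his.

Strong approximation for bounded functions of geometrically ergodic chains is studied in [14], and multivariate $\mathbf W_p$ rates in [20]. Jirak [10] proves that $\mathbf W_p(S_n,\sigma\sqrt nZ)$ is bounded in $n$ for weakly dependent sequences with $p+2$ moments and $\sigma>0$. Theorem 1 assumes only $p$ moments, is uniform in the variance, and gives the dependence on $p$ and $\tau$.

Several of our tools are borrowed. Centered moments, or Boolean cumulants, are applied to Markov chains in [17, 5, 18, 3]. Lemma 1 is a one-dimensional cluster expansion. The weighted norms follow [9, 3], and the blocks are a truncated form of Gordin's martingale approximation [8]. We pass from cumulants to $\mathbf W_p$ by a theorem of Zaitsev [19].

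## 3 Applications

The assumptions of [3] are verified there for two algorithms [3, Propositions 2 and 3], so our theorems apply under the same hypotheses.

**Preconditioned Crank–Nicolson.** Here $V_0(x)=e^{\|x\|}$, and normalized Lipschitz functions satisfy $(\mathrm L_1)$. The tail exponent improves from $1/4$ to $1/2$.

**Constant step stochastic gradient descent.** Here $\log V_0$ is quadratic, and normalized linear functions satisfy $(\mathrm L_{1/2})$. For Polyak–Ruppert averages the exponent improves from $2/7$ to $2/3$. Since $g_t$ may depend on $t$, weighted averages are covered as well.

## 4 Proofs

Unless an initial law is indicated, the chain is stationary. We repeatedly use the following fact, valid for $q\ge1$:
$$U\ge0,\quad\mathrm Ee^U\le e^a\quad\Longrightarrow\quad\|U\|_q\le a+Cq.\tag{1}$$

### 4.1 Cumulants and centered moments

The centered moment of $Y_1,\dots,Y_s$ is
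$$\overline{\mathrm E}(Y_1,\dots,Y_s)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}\prod_{I\in\mathcal P}\mathrm E\prod_{m\in I}Y_m,\tag{2}$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,s\}$ into intervals. Möbius inversion gives
$$\mathrm E[Y_1\cdots Y_s]=\sum_{\mathcal P}\prod_{I\in\mathcal P}\overline{\mathrm E}(Y_m,\,m\in I).\tag{3}$$

Let $D_1,\dots,D_J$ be centered random variables. A *pattern* $\omega$ consists of indices $j_1<\dots<j_s$ and integers $r_1,\dots,r_s\ge1$. Its *degree* is $i=\sum r_m$ and its *gap* is $G=j_s-j_1+1-s$. Write $\omega!=\prod r_m!$ and $\overline{\mathrm E}_\omega=\overline{\mathrm E}(D_{j_1}^{r_1},\dots,D_{j_s}^{r_s})$.

**Lemma 1.** *Let $k\ge3$, $R>0$ and $0<w\le w_j\le C$. Suppose that every pattern of degree $2\le i\le k$ satisfies*

*(a) $\mathrm E\prod_m|D_{j_m}|^{r_m}\le\omega!\,R^i\sum_mw_{j_m}$;*

*(b) $|\overline{\mathrm E}_\omega|\le R^i\,8^{-G}w$, if $G>i$.*

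*Then $|\Gamma_k(\sum_jD_j)|\le k!\,(CR)^k\sum_jw_j$.*

*Proof.* We work with power series in $z$ modulo $z^{k+1}$, with the submultiplicative norm $\|\sum a_iz^i\|=\sum_{i\le k}|a_i|r^i$. The radius $r$ is chosen below. Let $\Phi_j=\mathrm E\,e^{z(D_1+\dots+D_j)}$ and $\Phi_0=1$. Expand $\prod_{j'\le j}\{1+(e^{zD_{j'}}-1)\}$, apply (3), and isolate the last interval. This gives
$$\Phi_j=\Phi_{j-1}+\sum_{m=1}^jK_{j,m}\Phi_{j-m},\qquad K_{j,m}=\sum_{\omega:\ j_1=j-m+1,\ j_s=j}\frac{\overline{\mathrm E}_\omega}{\omega!}\,z^{\deg\omega}.$$

Patterns of degree one contribute nothing. At most $4^i2^G$ patterns of degree $i$ and gap $G$ end at $j$, and each has $m\le i+G$. Put $\Omega_{j,i}=\sum_{j-2i<j'\le j}w_{j'}$.

If $G\le i$, all indices of the pattern exceed $j-2i$. In (2), a product containing a factor of degree one vanishes. Apply (a) to the factors of the other products, keeping the weights in one factor and using $w_j\le C$ in the rest. This gives $|\overline{\mathrm E}_\omega|/\omega!\le(CR)^i\Omega_{j,i}$. For $G>i$ we use (b). Summing over $G$,
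$$\alpha_j:=\sum_m2^m\|K_{j,m}\|\le\sum_{i=2}^k(CRr)^i\,\Omega_{j,i}.$$
With $r=c/R$ and $c$ a small constant, we get $\alpha_j\le1/2$ and $\sum_j\alpha_j\le\sum_jw_j$.

Write $\Phi_j=\Phi_{j-1}(1+\chi_j)$. Then
$$\chi_j=\sum_mK_{j,m}\prod_{j-m<j'<j}(1+\chi_{j'})^{-1},$$
and induction gives $\|\chi_j\|\le\alpha_j$. Hence $\|\log\Phi_J\|\le2\sum_jw_j$. The coefficient of $z^k$ in $\log\Phi_J$ is $\Gamma_k/k!$, which proves the lemma. ∎

### 4.2 Upper-bounding centered moments

Fix $\theta\in(0,1/2]$. For $\beta\ge0$, let $[f]_\beta$ be the least constant such that, for all $x,x'$,
$$|f(x)|\le[f]_\beta V^\beta(x),\qquad|f(x)-f(x')|\le[f]_\beta\,(1\wedge d(x,x'))^\theta\,\bar V^\beta(x,x').$$

**Lemma 2.** *If $\theta\le\beta\le1-\theta$, then $[Q^tf-\pi(f)]_\beta\le15(A^2e^{-t/\tau})^\theta[f]_\beta$.*

*Proof.* Let $[f]_\beta=1$ and $\rho=e^{-t/\tau}$, and write $d,\bar V$ for the values at $(x,x')$. By H1, H2 and Hölder's inequality,
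$$|Q^tf(x)-Q^tf(x')|\le(1\wedge A\rho d)^\theta(\rho\bar V+4)^\beta.$$
If $d\le1$, this is at most $3(A\rho d)^\theta\bar V^\beta$. If $d>1$, it is at most
$$(\rho\bar V)^\beta+4(A^2\rho\bar V)^\theta\le5(A^2\rho)^\theta\bar V^\beta.$$
This proves the bound on increments. Integrating it in $x'$ against $\pi$ gives the pointwise bound. ∎

For $\theta=1/2$, either growth condition gives $[g_s]_{1/2}\le C$. Therefore
$$|Q^t\bar g_s|\le CAe^{-t/(2\tau)}V^{1/2}.\tag{4}$$

Let $L\ge1$ be an integer and put $\lambda=L/\tau$.

**Lemma 3.** *Let $i\ge2$, $0<\epsilon\le\theta$ and $2\theta+(i-2)\epsilon\le1$. Let $D_j=F_j(X_{(j-1)L},\dots,X_{jL})$. Suppose that for all $j,x,x'$,*
$$\|F_j\|_{\delta_x,1/\epsilon}\le BV^\epsilon(x),\qquad\mathrm E|F_j-F_j'|\le BA^2d(x,x'),\tag{5}$$
*where $F_j,F'_j$ are evaluated on the two paths of the coupling of $\mathrm P_x,\mathrm P_{x'}$ in H2. Then every pattern of degree $i$ with $s\ge2$ satisfies*
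$$|\overline{\mathrm E}_\omega|\le(CB)^iA^{4\theta i}e^{-\theta\lambda G}.$$

*Proof.* Put $T_mf(x)=\mathrm E_x[F_{j_m}^{r_m}f(X_L)]$ and $P_m=Q^{(j_{m+1}-j_m-1)L}-\pi$. By (2) and the Markov property,
$$\overline{\mathrm E}_\omega=\pi(T_1P_1T_2\cdots P_{s-1}T_s1).$$

Write $F=F_{j_m}$ and $r=r_m$, and let $[f]_\beta=1$. If $\beta+r\epsilon\le1$, Hölder's inequality gives
$$|T_mf|\le3B^rV^{\beta+r\epsilon}.\tag{6}$$
If moreover $\beta+r\epsilon\le1-\theta$, we claim that
$$[T_mf]_{\beta+r\epsilon}\le(12B)^rA^{2\theta}.\tag{7}$$

For pairs with $d>1$, the bound on increments follows from (6). For $d\le1$, put $U=|F|+|F'|$, so that $\|U\|_{1/\epsilon}\le2B\bar V^\epsilon$. We have $|F^r-F'^r|\le r|F-F'|^\theta U^{r-\theta}$. Hence Hölder's inequality gives
$$\begin{aligned}|T_mf(x)-T_mf(x')|&\le\mathrm E\Big[\big\{U^rd^\theta(X_L,X'_L)+r|F-F'|^\theta U^{r-\theta}\big\}\bar V^\beta(X_L,X_L')\Big]\\&\le3(1+r)(2B)^rA^{2\theta}d^\theta\,\bar V^{\beta+r\epsilon}.\end{aligned}$$
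This proves (7).

Start from $[1]_{\theta-\epsilon}=1$, and apply (7) and Lemma 2 alternately. After each of $T_s,\dots,T_2$, the weight lies in $[\theta,\theta+(i-2)\epsilon]\subset[\theta,1-\theta]$, as required. For $T_1$ use (6): the final weight is $\theta+(i-1)\epsilon\le1$. Then integrate against $\pi$. ∎

### 4.3 Block decomposition

Let $J=\lceil n/L\rceil$ and $\bar g_t=0$ for $t\ge n$. Put $h_0=0$ and $h_j=\sum_{t<L}Q^t\bar g_{jL+t}$ for $1\le j\le J$, so that $h_J=0$. Define
$$D_j=\sum_{(j-1)L\le t<jL}\bar g_t(X_t)+h_j(X_{jL})-h_{j-1}(X_{(j-1)L}).$$
The $D_j$ are centered and sum to $S_n$. By H2, $|h_j(x)-h_j(x')|\le2A\tau d(x,x')$. Hence the second condition in (5) holds whenever $B\ge6\tau$.

**Lemma 4.** $\sum_j\mathrm ED_j^2\le2v+CJA^2\tau^2e^{-\lambda}$.

*Proof.* Put $\Delta_0=0$ and $\Delta_j=\sum_{t\ge L}Q^t\bar g_{jL+t}(X_{jL})$ for $j\ge1$. Then $\mathrm E[S_n\mid\mathcal F_{jL}]=D_1+\dots+D_j+\Delta_j$ for $j\ge1$. So the variables $D_j+\Delta_j-\Delta_{j-1}$ are orthogonal and sum to $S_n$. By (4), $\|\Delta_j\|_2\le CA\tau e^{-\lambda/2}$. ∎

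**Lemma 5.** *Assume $(\mathrm P_p)$ and $2\le\lambda\le41(p+\ell)$ for some $\ell\ge1$. Then $|D_j|\le Cp\tau e^{\ell/p}+\Theta_j$, where $\Theta_j\ge0$ is $\mathcal F_{jL}$-measurable and*
$$\mathrm E[\Theta_j^p\mid\mathcal F_{(j-1)L}]\le(Cp\tau)^p\{V(X_{(j-1)L})+\lambda\}.$$

*Proof.* By H1 and Jensen's inequality, $|h_j|\le2p\tau V^{1/p}+4L$. Thus $|D_j|\le CL\lambda^{1/p}+\Theta_j$, where
$$\Theta_j=\sum_{(j-1)L\le t<jL}(V^{1/p}1_{\{V>\lambda\}})(X_t)+2p\tau\{V^{1/p}(X_{(j-1)L})+V^{1/p}(X_{jL})\}.$$
Lemma 6 with $K=\lambda$ gives the moment bound. Finally, $L\lambda^{1/p}\le Cp\tau(1+\ell/p)^2\le Cp\tau e^{\ell/p}$. ∎

### 4.4 Proof of Theorem 3

In both cases we take $\lambda\ge40\ell$. Since $A\le e^\ell$ and $J\le n/\tau+1$, the definition of $\ell$ and Lemma 4 give
$$J\tau^2e^{-\ell}\le2u,\qquad\sum_j\mathrm ED_j^2\le Cu.\tag{8}$$
We apply Lemma 1 with $R=CR_*$ and $w_j=\mathrm ED_j^2/R_*^2+w$, for suitable $R_*\ge L/C$ and $w\le C$. As $\|D_j\|_2\le CL$, we have $w_j\le C$. It suffices to check (a), (b) and $JwR_*^2\le C^ku$.

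**(i)** Take $L=\lceil40\tau\ell\rceil$, $R_*=\tau(\ell^{1+\gamma}+k^\gamma)$ and $w=e^{-2\ell}$. By (8), $JwR_*^2\le Ck^{2\gamma}u\le C^ku$.

Applying (1) under $\mathrm P_x$ to $\log^+\{V(X_t)/V(x)\}$ gives $Q^tW^\gamma\le CW^\gamma$. Hence $|h_j|\le CLW^\gamma$.

*Condition (b).* Since $W^\gamma\le Ci^\gamma V^{1/(2i)}$, Lemma 3 applies with $\theta=1/4$, $\epsilon=1/(2i)$ and $B=CLi^\gamma$. For $G>i$ it gives
$$|\overline{\mathrm E}_\omega|\le(C\tau k^\gamma)^i(\lambda Ae^{-\lambda/4})^G\le(CR_*)^i8^{-G}w,$$
because $8\lambda Ae^{2\ell}\le e^{\lambda/4}$.

*Condition (a).* Let $Y=\sum_m|D_{j_m}|$ and $\tilde X_m=X_{(j_m-1)L}$. Let $\nu$ be the number of indices $m$ with $V(\tilde X_m)>e^\lambda$. By Minkowski's inequality and stationarity, for $q\ge1$,
$$\|Y\|_q\le CL\Big\|\sum_mW^\gamma(\tilde X_m)\Big\|_q\le CL\Big\{i(1+\lambda)^\gamma+\|\nu\|_{2q}\big\|\max_mW^\gamma(\tilde X_m)\big\|_{2q}\Big\}.$$

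On $\{V>e^\lambda\}$, H1 gives $Q^{jL}V\le3e^{-\lambda}V$ for all $j\ge1$. By the Markov property, $s'$ prescribed indices are therefore all counted by $\nu$ with probability at most $(3e^{-\lambda})^{s'}$. It follows that $\mathrm Ee^{\lambda\nu}\le4^i$. Also $\mathrm E\exp\{\max_mW(\tilde X_m)\}\le2ei$. Now (1) yields
$$\|Y\|_q\le C\{iL\lambda^\gamma+\tau(i+q)^{1+\gamma}\}.$$

Take $q=i+\ell$. Then $e^2\|Y\|_q\le y$ for some $y=CiR_*$, and
$$\mathrm EY^i\le y^{i-2}\mathrm EY^2+y^{i-q}\mathrm EY^q\le iy^{i-2}\sum_m\mathrm ED_{j_m}^2+y^ie^{-2\ell}.$$
Since $\prod_m|D_{j_m}|^{r_m}\le\omega!\,Y^i/i!$ and $i^i\le e^ii!$, this proves (a).

**(ii)** Take $L=\lceil40\tau(p+\ell)\rceil$, $R_*=p\tau e^{\ell/(p-2)}$ and $w=2^{-p}\lambda e^{-\ell p/(p-2)}$. Then
$$JwR_*^2=p^22^{-p}\tau^2J\lambda e^{-\ell}\le p^22^{-p}\tau^2(n/\tau+\lambda)e^{-\ell}\le Cu.$$

*Condition (b).* Lemma 3 applies with $\theta=\epsilon=1/i$ and $B=CL$. For $G>i$,
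$$|\overline{\mathrm E}_\omega|\le(CL)^iA^4e^{-\lambda/2}e^{-G\lambda/(2p)}\le(CR_*)^i\,w\,8^{-G}.$$

*Condition (a).* By Lemma 5, there is $R_1=CR_*$ with $|D_j|\le R_1+\Theta_j$ and $\mathrm E\Theta_j^p\le R_1^pw$. Splitting according to whether $|D_j|\le2R_1$ gives, for $2\le i\le p$,
$$\mathrm E|D_j|^i\le(2R_1)^{i-2}\mathrm ED_j^2+(2R_1)^iw.$$
Since $\prod_m|D_{j_m}|^{r_m}\le\sum_m|D_{j_m}|^i$, this proves (a). ∎

### 4.5 Proof of Theorem 2

**Stationary moments.** Let $p$ be even and $R=C\tau(\ell^{1+\gamma}+p^\gamma)$. By Theorem 3, $|\Gamma_k(S_n)|\le k!(v+R^2)R^{k-2}$ for $3\le k\le p$. The centered variable $Y=\sqrt vZ+R(Z^2-1)$ satisfies
$$\log\mathrm Ee^{zY}=\frac{vz^2}{2(1-2Rz)}-\frac12\log(1-2Rz)-Rz.$$
Hence, for $2\le k\le p$,
$$\Gamma_k(Y)=\tfrac12k!\,v(2R)^{k-2}+\tfrac12(k-1)!\,(2R)^k\ge|\Gamma_k(S_n)|.$$
Moments are polynomials in the cumulants with nonnegative coefficients. Therefore
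$$\|S_n\|_{\pi,p}\le\|Y\|_p\le\sqrt v\,\|Z\|_p+CpR.$$

**Initial law.** Couple $\mathrm P_\xi$ with $\mathrm P_\pi$ as in H2. Put $E_t=|g_t(X_t)-g_t(X'_t)|$ and $a=p+\log(A\xi(V))$. By (1), $\|E_t\|_{2p}\le Ca^\gamma$. By H2, $\mathrm EE_t\le3A^2\xi(V)e^{-t/\tau}$. Cauchy–Schwarz then gives
$$\|E_t\|_p\le Ca^\gamma\min\big\{1,\,(3A^2\xi(V)e^{-t/\tau})^{1/(2p)}\big\}.$$
The sum over $t$ is at most $C\tau a^{1+\gamma}$. Since $\log A\le\ell$, the moment bound follows.

**Tails.** We may assume $\eta>\log2$. Put $q=1\vee\lfloor\eta\rfloor$. The moment bound with $p=2q$ and Markov's inequality give
$$\mathrm P_\xi\Big(|S_n|\ge\sqrt{2v\eta}+C\mathcal R(2q)\frac{\sqrt{2\eta}}{\|Z\|_{2q}}\Big)\le\frac{(2q-1)!!}{(2\eta)^q}.$$
Here $\sqrt{2\eta}\le C\|Z\|_{2q}$ and $\mathcal R(2q)\le C\mathcal R(\eta)$. For $\eta<2$, the right side is $1/(2\eta)\le2e^{-\eta}$. For $\eta\ge2$, Stirling's formula bounds it by
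$$\sqrt2\,\big(q/(e\eta)\big)^q\le\sqrt2\,e^{-\eta+(\eta-q)^2/(2q)}\le2e^{-\eta}.\qquad∎$$

### 4.6 Proof of Theorem 1

We use the following form of [19, Theorem 1]. *If $Y$ is centered and $|\Gamma_k(Y)|\le\frac12k!R^{k-2}\operatorname{Var}Y$ for all $k\ge3$, then $Y$ can be coupled with a centered normal variable $Y'$ of the same variance so that $\mathrm E\exp\{|Y-Y'|/(CR)\}\le C$.* By (1), this gives $\mathbf W_p(Y,Y')\le CpR$.

Put $M=N^{1/p}$ and $R=\tau p(M-1)$. Then $R\ge\tau\log N$ and $R\ge\tau M/2$. If $p\le\log N$, we also have $R\ge p\tau M/2$. We must prove the bound $CpR$. It is harmless to change the sum by $CpR$ in $L^p$, or the standard deviation by $CR$.

**Step 1: truncating the functions.** Replace $g_t$ by $(-M)\vee g_t\wedge M$. This preserves the hypotheses, and changes $g_t$ by at most
$$V^{1/p}1_{\{V>N\}}\le MN^{-1/2}V^{1/2}1_{\{V>N\}}.$$
Apply Lemma 6 with $K=N$, once with exponent $p$ and once with exponent $2$. The centered sum changes by at most $Cp\tau M$ in $L^p(\mathrm P_\xi)$, and by at most $C\tau M$ in $L^2(\mathrm P_\pi)$. So we may assume $|g_t|\le M$.

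**Step 2: the initial law.** Couple $\mathrm P_\xi$ with $\mathrm P_\pi$ as in H2. Then $\mathrm E\,d(X_t,X'_t)\le N^3e^{-t/\tau}$, and
$$\|g_t(X_t)-g_t(X'_t)\|_p\le\min\big\{Me^{-t/(p\tau)}+4,\ 2M(N^3e^{-t/\tau})^{1/p}\big\}.$$
Use the first bound for $t\le3\tau\log N$ and the second afterwards. The sum over $t$ is at most $C(p\tau M+\tau\log N)\le CpR$. So we may assume that the chain is stationary, keeping the same $N$.

**Step 3: truncating the blocks.** Take $L=\lceil40\tau\log N\rceil$. Then $J\lambda\le CN$, and Lemma 4 gives $\sum_j\mathrm ED_j^2\le2v+C\tau^2$. There is $R_1=CR$ such that
$$|D_j|\le R_1+\Theta_j,\qquad\mathrm E[\Theta_j^p\mid\mathcal F_{(j-1)L}]\le R_1^p\{V(X_{(j-1)L})+\lambda\}/N.$$
For $p\le\log N$, this is Lemma 5 with $\ell=\log N$. For $p>\log N$, we have $M<e$ and $|D_j|\le CL$, so we take $\Theta_j=0$.

Let $\phi(y)=(-2R_1)\vee y\wedge2R_1$. Put $D'_j=\phi(D_j)-\mathrm E\phi(D_j)$ and $S'=\sum_jD'_j$. We claim that
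$$\|S_n-S'\|_r\le CrR,\qquad2\le r\le p.\tag{9}$$
If $p>\log N$, then $S'=S_n$. Otherwise $\lambda\ge p$, and $|D_j-\phi(D_j)|\le U_j:=\Theta_j1_{\{\Theta_j>R_1\}}$. For $i>j$, the inequalities of Markov and Jensen give
$$\mathrm E[U_i\mid\mathcal F_{jL}]\le R_1\min(y,y^{1/p}),\qquad y=\{e^{-(i-j-1)\lambda}V(X_{jL})+2\lambda\}/N.$$
The function $\min(y,y^{1/p})$ is subadditive. Summing over $i$, we obtain
$$\mathrm E\Big[\sum_{i\ge j}U_i\Bigm|\mathcal F_{jL}\Big]\le U_j+CR_1\big\{1+(V(X_{jL})/N)^{1/p}\big\}.$$
We have $\sum_j\mathrm EU_j^p\le CR_1^p$ and $\sum_j\mathrm EV(X_{jL})\le2N$. So the maximum over $j$ of the right side has $L^p$ norm at most $CR_1$. Lemma 7 now gives (9). In particular, $v'=\operatorname{Var}S'$ satisfies $|\sqrt{v'}-\sqrt v|\le CR$.

**Step 4: Gaussian coupling.** We have $|D'_j|\le4R_1$ and $\mathrm E(D'_j)^2\le\mathrm ED_j^2$. Thus the $D'_j$ satisfy (a) of Lemma 1, with scale $CR$, $w=1/N$ and $w_j=\mathrm ED_j^2/R^2+w$.

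Since $\phi$ is $1$-Lipschitz, Lemma 3 applies with $\theta=1/4$, $\epsilon=1/(2i)$ and $B=CR$. For $G>i$, it bounds $|\overline{\mathrm E}_\omega|$ by
$$(CR)^i(Ae^{-\lambda/4})^G\le(CR)^i8^{-G}/N,$$
which is (b). Lemma 1 therefore gives
$$|\Gamma_k(S')|\le k!\,(CR)^{k-2}(v'+R^2),\qquad k\ge3.$$

Add to $S'$ an independent centered normal variable of variance $R^2$. This leaves the cumulants of order at least $3$ unchanged, so Zaitsev's theorem applies to the sum. Hence
$$\mathbf W_p\big(S',\sqrt{v'+R^2}\,Z\big)\le CpR.$$
Together with (9), this proves the theorem. ∎

### 4.7 Proof of Proposition 1

**The chain.** Let $H=h\tau$, $\mathsf X=\{-H,\dots,H\}$ and $\varepsilon=e^{-2h}/(5\tau)$. From $0$, the chain jumps to each of $\pm H$ with probability $\varepsilon/2$, and otherwise stays. From any other state it moves one step towards $0$. Then $\pi(0)=1/(1+H\varepsilon)\ge1/2$.

Put $V(x)=e^{2|x|/\tau}$ and $U=V1_{\{x\ne0\}}$. We have
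$$QV\le e^{-1/\tau}V+(1-e^{-1/\tau})+\frac1{5\tau},$$
and iterating gives H1. Let $d=\{U(x)+U(x')\}1_{\{x\ne x'\}}$. Run two copies independently until they meet, and together afterwards. For $x\ne x'$ we have $d\ge1$, so
$$\mathrm E\,d(X_1,X'_1)\le e^{-2/\tau}d+\frac1{5\tau}\le e^{-1/\tau}d.$$
This proves H2 with $A=e$.

Take $g=\operatorname{sgn}(x)V^{1/p}$ or $g=c_\gamma\operatorname{sgn}(x)W^\gamma$, with $c_\gamma\le1$ such that $|g|\le U$. Then $g$ is centered and satisfies the Lipschitz condition. A complete excursion contributes $\pm a$ to the sum, where respectively
$$a\ge\tfrac12p\tau(e^{2h/p}-1)\qquad\text{or}\qquad a\asymp\tau h^{1+\gamma}.$$

Let $j\ge1$, $n\ge2jH+2$ and $\mu=n\varepsilon$. The excursions have independent symmetric signs, so
$$\mu a^2/4\le v\le2\mu a^2.$$
Counting the paths from $0$ that contain exactly $j$ excursions, all complete and positive, gives
$$\mathrm P_\pi(S_n\ge ja)\ge\frac12\binom{n-1-jH}{j}\Big(\frac\varepsilon2\Big)^j(1-\varepsilon)^n\ge\frac12\Big(\frac\mu{4j}\Big)^je^{-2\mu}.\tag{10}$$

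**(i)** Choose $\delta\le1/8$ so small that $\kappa\sqrt{8\delta\Lambda}\le1/6$, where $\Lambda=\log(40/\delta)$. Take $j=\lfloor\eta/\Lambda\rfloor$ and $n=\lceil\delta j/\varepsilon\rceil$. For $C_0$ large, $n\ge2jH+2$ and $\delta j\le\mu\le2\delta j$. Then (10) gives
$$\mathrm P_\pi(S_n\ge ja)\ge\tfrac12(\delta/8)^j>2e^{-\eta},\qquad\text{while}\qquad\kappa\sqrt{v\eta}\le ja/6.\tag{11}$$
Moreover $v\ge\tau^2$ and $n\tau/v\asymp e^{2h}/h^{2+2\gamma}$. Hence $\ell\asymp h$ and $ja\asymp\tau\eta\ell^{1+\gamma}$.

**(ii)** Take $h=\lfloor\eta/2\rfloor$, $j=1$ and $n=2H+2$. Then $\mu\asymp he^{-2h}$, so the probability in (10) exceeds $2e^{-\eta}$ for large $\eta$. Here $a\asymp\tau\eta^{1+\gamma}$, whereas $v\le C\tau^2$ and $\ell\le C\log\eta$.

**(iii)** Use (11) with $\eta=p$. It gives $\|S_n\|_p\ge ja/e\ge\kappa\sqrt{pv}+ja/5$. Finally, $j\asymp p$ and $N\asymp pe^{2h}$. Since $h\ge\log p$, we have $N^{1/p}-1\asymp e^{2h/p}-1$. ∎

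## 5 Auxiliary proofs

**Lemma 6.** *Assume H1. Let $p\ge2$, $K\ge1\vee(n/\tau)$ and $T=\sum_{t<n}(V^{1/p}1_{\{V>K\}})(X_t)$. Then*
$$\mathrm E_xT^p\le(4p\tau)^p\,(V(x)\vee K).$$

*Proof.* Put $\tilde V=V\vee K$. For $0<a\le1$, the function $\varphi(y)=\min(y^a,yK^{a-1})$ is concave and subadditive, and $V^a1_{\{V>K\}}\le\varphi(V)$. By Jensen's inequality and H1,
$$\sum_{t<n}Q^t(V^a1_{\{V>K\}})\le\sum_{t<n}\big\{(e^{-t/\tau}V)^a+2K^{a-1}\big\}\le\frac{4\tau}a\tilde V^a.\tag{12}$$

We show that $\mathrm E_xT^r\le(4p\tau)^r\tilde V^{r/p}(x)$ for $0<r\le p$. For $r\le1$, this follows from (12) with $a=1/p$ and Jensen's inequality. For $r>1$, let $T_t$ be the part of $T$ from time $t$ on. Then $T^r\le r\sum_t(T_t-T_{t+1})T_t^{r-1}$. The Markov property and the bound for $r-1$ give
$$\mathrm E_xT^r\le r(4p\tau)^{r-1}\sum_{t<n}Q^t(V^{r/p}1_{\{V>K\}})(x).$$
Applying (12) with $a=r/p$ completes the induction. ∎

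**Lemma 7** (Garsia–Neveu inequality; see [6]). *Let $r\ge2$, and let $U_1,\dots,U_J\ge0$ be in $L^r$ and adapted to a filtration $(\mathcal G_j)$. Then*
$$\Big\|\sum_jU_j\Big\|_r\le r\,\Big\|\max_j\mathrm E\Big[\sum_{i\ge j}U_i\Bigm|\mathcal G_j\Big]\Big\|_r.$$

*Proof.* Put $\Sigma_j=U_1+\dots+U_j$ and $\Sigma_0=0$. Then
$$\Sigma_J^r\le r\sum_jU_j\Sigma_j^{r-1}=r\sum_j(\Sigma_j^{r-1}-\Sigma_{j-1}^{r-1})\sum_{i\ge j}U_i.$$
Take expectations, condition the $j$-th term on $\mathcal G_j$, and apply Hölder's inequality. ∎
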